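# Ramsey numbers of cycles in random graphs: sharp constants and more colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Pavez-Signé and Sanhueza-Matamala proved that $G(N,p)$ becomes two-colour Ramsey for $C_n$ at $N=R(C_n)+\Theta(1/p)$. For $1/n\ll p\ll1$ we determine the constant: it is $\ln 2$ for odd $n$ and $\ln(3/2)$ for even $n$. For odd $n$ we allow any fixed number $k$ of colours, and the constant is then $\ln\big((2^{k-1})!\big)$. We also determine the next term of the expansion. For two colours and fixed $p$, we obtain the exact number of vertices.

## 1. Introduction

Write $G\to_k C_n$ if every $k$-colouring of $E(G)$ contains a monochromatic $C_n$. Let $R=R_k(C_n)$ be the least $N$ with $K_N\to_kC_n$. Rosta, and Faudree and Schelp, showed that $R_2(C_n)=3n/2-1$ for even $n\ge 6$. Jenssen and Skokan [JS] showed that $R_k(C_n)=2^{k-1}(n-1)+1$ for fixed $k$ and large odd $n$.

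### Previous results

Extending Letzter's theorem for paths [L], Krivelevich, Kronenberg and Mond [KKM] proved that $G(R+\varepsilon n,p)\to_2C_n$ with high probability (whp) if $p\ge C(\varepsilon)/n$.

The best result I know of is that of Araújo, Pavez-Signé and Sanhueza-Matamala [APS]. There are constants $c,C>0$ such that whp

- $G(N,p)\to_2C_n$ if $N\ge R+C/p$ and $p\ge C/n$;
- $G(N,p)\not\to_2C_n$ if $N\le R+c/p$ and $p\le c$.

As noted in [APS], $N=R$ suffices for fixed $p>3/4$ when $n$ is even, by a theorem of Balogh, Kostochka, Lavrov and Liu. It suffices for fixed $p>1/2$ when $n$ is odd, by a theorem of Łuczak, Polcyn and Rahimi.

For three or more colours, the results on cycles in sparse random graphs known to me have error $o(n)$ at best (see [KKM]). For the related problem of monochromatic components in three colours, Liu and Yang [LY] recently found a second term of order $1/p$, again without the constant.

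### New results

We treat two cases, with the following parameters.

- **Odd case:** $n$ is odd and $k\ge2$ is fixed. Put $m=2^{k-1}$, and $n_r=n-1$, $b_r=r$ for $r\in[m]$.
- **Even case:** $n$ is even and $k=2$. Put $m=2$, $(n_1,n_2)=(n/2-1,\,n-1)$ and $(b_1,b_2)=(1/2,\,3/2)$.

In both cases $n_1+\dots+n_r=b_rn-r$ and $R=n_1+\dots+n_m+1$. Define
$$\kappa=\sum_{r=2}^m\ln b_r,\qquad \sigma=\sum_{r=2}^m\Big(1-\frac1{b_r}\Big),\qquad \lambda=-\ln(1-p),\qquad \Delta=\sqrt{\frac{2\kappa\sigma\ln(np)}{n\lambda^3}}.$$
Thus $\kappa=\ln(m!)$ in the odd case and $\kappa=\ln(3/2)$ in the even case. Let $c_2=0$, and $c_k=m-1$ for $k\ge3$.

**Theorem 1.** *Fix $\varepsilon\in(0,1)$. Suppose that $np\to\infty$ and $\limsup p<1$, and write $N=R-1+t$. In both cases:*

1. *If $t\ge\kappa/\lambda+(1+\varepsilon)\Delta$, then whp $G(N,p)\to_kC_n$.*
2. *If $t\le\kappa/\lambda+(1-\varepsilon)\Delta-c_k$, then whp $G(N,p)\not\to_kC_n$.*

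Since $\Delta=o(1/p)$, we get the following.

**Corollary 2.** *If $1/n\ll p\ll1$, the threshold is at $N=R+(\kappa+o(1))/p$.*

*If $k=2$ and $p\in(0,1)$ is fixed, then whp $G(N,p)\to_2C_n$ for $N=R+\lfloor\kappa/\lambda\rfloor$, and whp this fails with one vertex fewer. In particular, $N=R$ suffices exactly when $p>1/2$ for odd $n$, and exactly when $p>1/3$ for even $n$.*

In the odd case we also prove a deterministic theorem. A graph $G$ is *$(\eta,p)$-uniform* if $e(A,B)=(1\pm\eta)p|A||B|$ for all disjoint $A,B$ of size at least $\eta|G|$. It is *$(w,s)$-joined* if there is an edge between any two disjoint sets of sizes $w$ and $s$.

**Theorem 3.** *For every $k\ge2$ there are $\alpha,\eta>0$ such that the following holds for large odd $n$, all $p\in(0,1)$ and all integers $1\le w\le\eta n$. Every $(\eta,p)$-uniform, $(w,\lceil\alpha n\rceil)$-joined graph $G$ on $R+2^{k-1}(w-1)$ vertices satisfies $G\to_kC_n$.*

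**Corollary 4.** *For every $k\ge 2$ there is $C$ such that the following hold for large odd $n$.*

1. *If $p\ge C/n$ and $N\ge R+C/p$, then whp $G(N,p)\to_kC_n$.*
2. *Let $G$ be $d$-regular on $N$ vertices, with all nontrivial eigenvalues at most $\mu\le d/C$ in absolute value. If $R+C(\mu/d)^2n\le N\le2R$, then $G\to_kC_n$.*

We do not treat even cycles with $k\ge3$, and we do not determine the sharp constant when $np$ is bounded.

### The obstruction

Suppose $V(G)$ is partitioned into $V_1,\dots,V_m,X_1,\dots,X_m$, with $X_1=\emptyset$ in the even case, so that
$$|V_r|\le n_r,\qquad |X_r|<n,\qquad e(X_r,V_r)=0\qquad(r\in[m]).\tag{1}$$
Then $G\not\to_kC_n$, by the following colourings, which extend those in [APS].

In the odd case, index the sets $V_r\cup X_r$ by $\{0,1\}^{k-1}$. Use colour $k$ inside each set, and colour the edges between two sets by the first coordinate in which their indices differ. Components of colour $k$ have fewer than $n$ vertices, and the other colours are bipartite.

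In the even case, colour the edges meeting $V_1$ blue and all other edges red. This colouring has no monochromatic $n$-vertex path. So for even $n$, Theorem 1 also holds for the path $P_n$.

The number of vertices in Theorem 3 is exactly best possible when $w=o(n)$. Indeed, delete $m$ disjoint copies of $K_{n-1,w-1}$ from the complete graph on $R-1+m(w-1)$ vertices. The result is joined, is uniform for $p$ close to $1$, and satisfies (1).

The main step of the paper is an approximate converse to (1). Let $\Gamma_H(S)$ be the set of vertices with an $H$-neighbour in $S$; it may meet $S$. A *$(w,K)$-split* of $G$ is a partition as above, with $X_1=\emptyset$ in the even case, in which (1) is replaced by
$$|V_r|\le n_r,\qquad |X_r|<w,\qquad |\Gamma_G(X_r)\cap V_r|\le Kw .$$

**Proposition 5 (odd case).** *For every $k\ge 2$ there are $K,\alpha,\eta>0$ such that the following holds for large odd $n$ and $1\le w\le\eta n$. If $G$ is $(\eta,p)$-uniform and $(w,\lceil\alpha n\rceil)$-joined, $R\le|G|\le(1+\eta)mn$, and $G\not\to_kC_n$, then $G$ has a $(w,K)$-split.*

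**Proposition 6 (even case).** *Let $np\to\infty$ and $R\le N\le R+o(n)$. There are a constant $K$ and an integer $w=O(1/p)$ such that whp either $G(N,p)\to_2C_n$ or $G(N,p)$ has a $(w,K)$-split.*

*Proof of Theorem 3 and Corollary 4.* A graph with a $(w,K)$-split has at most $R-1+m(w-1)$ vertices. So Proposition 5 gives Theorem 3.

Let $s=\lceil\alpha n\rceil$ and $R\le N\le2mn$. By Chernoff's bound, $G(N,p)$ is whp $(\eta,p)$-uniform if $np$ is large. For
$$w=\lceil 4m/(\alpha p)\rceil\tag{2}$$
it fails to be $(w,s)$-joined with probability at most $4^Ne^{-pws}=o(1)$. This gives part 1.

For part 2, apply Theorem 3 to an induced subgraph on $R+m(w-1)$ vertices, with $p=d/N$ and $w=\lfloor(\mu N/d)^2/s\rfloor+1$. The hypotheses follow from the expander mixing lemma. ∎

Sections 3 and 4 prove the two propositions. Sections 5 and 6 determine how large $\bigcup X_r$ can be in a random graph.

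## 2. Tools

We say that $A$ *$(s,D)$-expands into* $B$ in $H$ if $|\Gamma_H(S)\cap B|\ge D|S|$ for all $S\subseteq A$ with $|S|\le s$. A graph is *$s$-joined* if it is $(s,s)$-joined. A pair $(A,B)$ of disjoint sets is *$s$-joined* if there is an edge between every $s$-subset of $A$ and every $s$-subset of $B$.

A *label* is a word $\tau\in\{0,1,*\}^k$ with exactly one $*$, in position $c(\tau)$. It represents an edge of the cube $\{0,1\}^k$. Labels $\tau,\tau'$ *differ at* $j$ if $\{\tau_j,\tau'_j\}=\{0,1\}$. Two labels are disjoint edges exactly when they differ somewhere.

Besides the multicolour sparse regularity lemma of Kohayakawa and Rödl, we use four known results. Theorem numbers refer to the arXiv versions.

**(A)** [DMMPS, Theorem 1.4]. There is an integer $C_0\ge2$ with the following property. A graph on $n\ge3$ vertices is Hamiltonian if $|\Gamma(S)\setminus S|\ge C_0|S|$ whenever $|S|<n/(2C_0)$, and any two disjoint sets of size at least $n/(2C_0)$ are joined by an edge.

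**(B)** [JS, Theorem 3.5, with the definition of a profile written out]. Let $1/\nu\ll\gamma'\ll\gamma,1/k$, with $\nu$ odd. Let $F$ be a $k$-coloured graph with $m\nu$ vertices and density at least $1-\gamma'$. Suppose no non-bipartite monochromatic component has a matching covering at least $(1+\gamma')\nu$ vertices. Then there are a perfect matching $\mathcal M$ of the cube and disjoint sets $F_\tau$ $(\tau\in\mathcal M)$ of size at least $(1-\gamma)\nu$ with the following property. If an edge of colour $j$ joins $F_\tau$ to $F_{\tau'}$, possibly with $\tau=\tau'$, then either $\tau_j=\tau'_j=*$ or $\tau,\tau'$ differ at $j$.

**(C)** [APS, Proposition 3.9]. Fix $0<\xi\le1/18$ and a connected non-bipartite graph with a matching covering $y$ vertices. Replace its vertices by disjoint $M$-sets, with $M$ large, and its edges by $(\xi,p)$-regular pairs of $p$-density at least $2\xi$. The resulting graph contains cycles of all odd lengths from $O(\log M)$ to $(1-50\xi)yM$.

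**(D)** [APS, Theorem 3.2]. Fix $\xi>0$, and let $n$ be even, $N\ge R$ and $np\to\infty$. Whp every 2-colouring of $G(N,p)$ without a monochromatic $C_n$ has the following form, up to swapping colours. There is a vertex partition $P\cup Q$ with $|P|\ge(1-\xi)2N/3$ and $|Q|\ge(1-\xi)N/3$. At most a $\xi$-fraction of the edges in $P$ are blue, and at most a $\xi$-fraction of the $P$–$Q$ edges are red.

The next lemma is a standard maximality argument (compare [DMMPS, Section 2]).

**Lemma 7.** *For $i\in[\ell]$, let $H_i$ be a graph and $A_i,B_i$ vertex sets with $|\Gamma_{H_i}(S)\cap B_i|\ge(2D+\ell)s$ for every $s$-subset $S$ of $A_i$. Then there are sets $Z_i\subseteq A_i$, with union $Z$, such that*
$$|Z_i|<s,\qquad |\Gamma_{H_i}(Z_i)\cap(B_i\setminus Z)|\le D|Z_i|,$$
*and $A_i\setminus Z$ $(s,D)$-expands into $B_i\setminus Z$ in $H_i$.*

*Proof.* Maximise $\sum|Z_i|$ subject to the displayed conditions. Suppose $S\subseteq A_i\setminus Z$ violates expansion. Replacing $Z_i$ by $Z_i\cup S$ preserves all the neighbourhood conditions, so by maximality $s\le|Z_i\cup S|<2s$. But $Z_i\cup S$ has fewer than $2Ds+\ell s$ neighbours in $B_i$, a contradiction. ∎

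**Lemma 8.** *Let $J$ be a positive integer, $D\ge J(C_0+1)$ and $Js\le n/(4C_0)$. Let $H$ be a $Js$-joined graph on $n$ vertices. If $V(H)$ is a union of at most $J$ sets, each of which $(s,D)$-expands into $V(H)$, then $H$ is Hamiltonian.*

*Proof.* If $|S|\le Js$, then $\lceil|S|/J\rceil\le s$ vertices of $S$ lie in one of the sets. Hence $|\Gamma(S)\setminus S|\ge(D/J-1)|S|\ge C_0|S|$. If $Js<|S|<n/(2C_0)$, then $|\Gamma(S)\setminus S|\ge n-|S|-Js\ge n/2$. Now apply (A). ∎

## 3. The odd case: proof of Proposition 5

Put $J=8km+6$ and $D=J(C_0+1)$. Take $\alpha$ small in terms of $k$, and let $s=\lceil\alpha n\rceil$. Choose
$$1/n\ll\eta\ll\xi\ll\gamma'\ll\gamma\ll\alpha .$$
In particular $w\le s$. Fix a $k$-colouring of $G$ without a monochromatic $C_n$, and let $G_j$ be the graph of colour $j$.

### Step 1: coarse structure

**Claim 1.** *There are a perfect matching $\mathcal M$ of the cube and disjoint sets $U_\tau$ $(\tau\in\mathcal M)$ of size $n-s$ with the following property. For $\tau\ne\tau'$, any $s$-subsets of $U_\tau$ and $U_{\tau'}$ are joined by an edge whose colour is a coordinate at which $\tau,\tau'$ differ.*

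*Proof.* Apply the sparse regularity lemma with parameter $\xi$ and at least $1/\xi$ clusters. Discard fewer than $2m$ clusters so that $m\nu$ remain, with $\nu$ odd. Their common size is $M=(1\pm O(\xi))n/\nu$.

Form a graph $F$ on the clusters by joining the pairs that are regular in every colour. Give each such pair its majority colour, which has $p$-density at least $1/(2k)$. The graph $F$ misses $O(\xi\nu^2)$ edges. Since $(1-50\xi)(1+\gamma')\nu M>n$, result (C) shows that $F$ satisfies the hypothesis of (B). Take $\mathcal M$ and the sets $F_\tau$ from (B).

Delete from these sets the at most $\gamma\nu$ clusters that have more than $\gamma\nu$ non-neighbours. Now $F[F_\tau]$ has colour $c(\tau)$ and minimum degree above $|F_\tau|/2$, so it is Hamiltonian and non-bipartite. Hence, for $\tau\ne\tau'$, no edge of colour $j$ with $\tau_j=\tau'_j=*$ joins $F_\tau$ to $F_{\tau'}$: it would create a non-bipartite component with a matching covering more than $(1+\gamma')\nu$ clusters.

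Let $U_\tau$ consist of $n-s$ vertices from the clusters of $F_\tau$. For any $s$-subset of $U_\tau$, at least $\alpha\nu/2$ clusters each contain at least $\xi M$ of its vertices. Given $s$-subsets of $U_\tau$ and $U_{\tau'}$, some edge of $F$ therefore joins two such clusters. Regularity gives the required edge of $G$. ∎

### Step 2: a parity rule

Let $\tau\in\mathcal M$ and $j\ne c(\tau)$. Flip coordinate $j$ of an endpoint of $\tau$, and let $\tau^j\in\mathcal M$ cover the resulting point. Then $\tau$ and $\tau^j$ differ only at $j$. So $(U_\tau,U_{\tau^j})$ is $s$-joined in $G_j$.

For each such $(\tau,j)$, choose $7m$ pairs $(A,B)$ of $7s$-sets with $A\subseteq U_\tau$ and $B\subseteq U_{\tau^j}$, keeping all chosen sets disjoint. By Lemma 7, after deleting fewer than $s$ vertices from each set, $A$ and $B$ $(s,2)$-expand into each other in $G_j$. Call the resulting pairs *pads of type $(\tau,j)$*.

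Let $U'_\tau$ be the set of vertices of $U_\tau$ that have a colour-$j$ neighbour in $B$ for every $j\ne c(\tau)$ and every pad $(A,B)$ of type $(\tau,j)$. By joinedness, $|U'_\tau|\ge n-7kms$.

**Claim 2.** *Let $u\in U'_\tau$ lie outside a pad $(A,B)$ of type $(\tau,j)$. Then there is an $s$-set $\Lambda\subseteq A$ whose vertices are all joined to $u$ by colour-$j$ paths of one common even length, inside $A\cup B\cup\{u\}$.*

*Proof.* Let $S_0,S_1,\dots$ be the breadth-first layers of $G_j[A,B]$ from a colour-$j$ neighbour of $u$ in $B$, and put $S_{-1}=\emptyset$. As long as the layers have size at most $s$, expansion gives
$$|S_{i+1}|-|S_i|\ge|S_i|-|S_{i-1}|\ge1 .$$
So there is a first $i$ with $|S_i|\ge s$. Joinedness gives $|S_{i+1}|\ge6s-s-|S_{i-1}|\ge s$. One of $S_i,S_{i+1}$ lies in $A$. ∎

For distinct $\tau,\tau'$, Claim 1 gives a matching of $7km$ edges between $U'_\tau$ and $U'_{\tau'}$, all in colours at which $\tau,\tau'$ differ. Assign to the pair $\tau\tau'$ a colour that occurs at least $7m$ times in this matching. Let $\Phi_j$ be the graph on $\{\tau:c(\tau)\ne j\}$ formed by the pairs assigned colour $j$. It is bipartite, with sides given by $\tau_j$.

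**Claim 3.** *Let $\tau,\tau'$ lie in one component of $\Phi_j$, possibly with $\tau=\tau'$. Every colour-$j$ path from $U'_\tau$ to $U'_{\tau'}$ of length $\ell\in\{1,2,3,4\}$ has $\ell\equiv\tau_j+\tau'_j\pmod2$.*

*Proof.* Suppose $P$ is a counterexample. Take a path from $\tau'$ to $\tau$ in $\Phi_j$, and greedily represent its edges by disjoint colour-$j$ matching edges avoiding $P$. Together with $P$, these form a cyclic sequence of at most $m$ disjoint paths, of odd total length and with at most $5m$ vertices. The end of each path and the start of the next lie in a common set $U'_\rho$ with $c(\rho)\ne j$.

Give each of the at most $2m$ ends its own pad of the appropriate type, disjoint from these paths, and apply Claim 2. To close a cycle, we must join at most $m$ pairs of $s$-sets $\Lambda,\Lambda'\subseteq U_\rho$. We join all but the last pair by paths of length $2$. For the last pair we use the length that makes the total $n$; this length is even. It therefore suffices to join $\Lambda$ to $\Lambda'$ by a colour-$j$ path of any prescribed even length $d\in[2,n]$, whose interior avoids the pads and the $O(1)$ other vertices already used.

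Take unused sets $A\subseteq U_\rho$ and $B\subseteq U_{\rho^j}$ of size $\lceil0.9n\rceil$. We use the standard depth-first search argument (see [L]). Run the search on $G_j[A,B]$ until the set $S$ of finished vertices and the set $T$ of unvisited vertices have equal size. There is no $S$–$T$ edge, and the remaining vertices form a path of even order. So $|S\cap A|=|T\cap B|<s$ and $|S\cap B|=|T\cap A|<s$. The path thus has at least $1.7n$ vertices.

Orient this path. It has at least $2s$ subpaths of length $d-2$ with both ends in $B$. Fewer than $s$ of them start at a vertex with no colour-$j$ neighbour in $\Lambda$. Fewer than $s$ of them end at a vertex with no colour-$j$ neighbour in $\Lambda'$. Any other subpath gives the required connection, and we obtain a monochromatic $C_n$. ∎

### Step 3: assigning vertices to parts

Let $\mathcal E$ be a set of pairs $(\tau,j)$ with $j\ne c(\tau)$. Call $\mathcal E$ *consistent* if $\tau_j=\tau'_j$ whenever $(\tau,j),(\tau',j)\in\mathcal E$ and $\tau,\tau'$ lie in one component of $\Phi_j$. The following relabelling argument is in the spirit of [JS].

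**Claim 4.** *If $\mathcal E$ is consistent, then some $\tau\in\mathcal M$ has both of the following properties.*

- *It occurs in no pair of $\mathcal E$.*
- *For each $j\ne c(\tau)$, it has a $\Phi_j$-neighbour $\rho$ that occurs in no pair of $\mathcal E$ except possibly $(\rho,j)$.*

*Proof.* For each $j$, flip coordinate $j$ on suitable components of $\Phi_j$, to obtain new labels $\hat\tau$ with $\hat\tau_j=1$ for all $(\tau,j)\in\mathcal E$. Any two labels still differ at the colour assigned to their pair. So the $m$ new labels form a perfect matching of the cube.

Let $\hat\tau$ cover the origin. It has no entry $1$, which gives the first property. For $j\ne c(\tau)$, let $\hat\rho$ cover the $j$th unit vector. Then $\rho\ne\tau$, and $\hat\rho$ has no entry $1$ outside position $j$. So $\hat\tau,\hat\rho$ differ only at $j$, and $\tau\rho\in\Phi_j$. ∎

**Claim 5.** *Let $U\subseteq T\subseteq V(G)$ with $n-8kms\le|U|\le n$. Suppose every vertex of $T$ sends to $U$ at most two edges of colours other than $j$. Then there is $X\subseteq T$ with*
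$$|X|<w,\qquad |T\setminus X|\le n-1,\qquad |\Gamma_G(X)\cap U|\le(D+3)w .$$

*Proof.* Since $G$ is $(w,s)$-joined, for every $w$-set $S\subseteq T$ the set $\Gamma_{G_j}(S)$ misses at most $w+s+2w\le4s$ vertices of $U$. Apply Lemma 7 to $(G_j,T,U)$, with $w$ in place of $s$. We get a set $X$ satisfying the first and third inequalities, such that $T\setminus X$ $(w,D)$-expands into $U\setminus X$ in $G_j$.

Suppose $|T\setminus X|\ge n$, and choose an $n$-set $T'$ with $U\setminus X\subseteq T'\subseteq T\setminus X$. For $S\subseteq T'$ with $|S|\ge w$, the set $\Gamma_{G_j}(S)$ misses at most $(8km+5)s<Js$ vertices of $T'$. So $G_j[T']$ is $Js$-joined, and $T'$ $(s,D)$-expands into itself. Lemma 8 gives a monochromatic $C_n$, a contradiction. ∎

We assign the vertices in two rounds.

*First round.* Let $T_\tau$ be the set of vertices that send to $U'_\tau$ at most two edges of colours other than $c(\tau)$. Claim 3 with $\ell=1$ gives $U'_\tau\subseteq T_\tau$. Claim 5 then gives $|T_\tau|\le n-1+w$.

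For a vertex $v$, let $\mathcal E_v$ consist of the pairs $(\tau,j)$, with $j\ne c(\tau)$, such that $v$ has a colour-$j$ neighbour in $U'_\tau$. This set is consistent by Claim 3 with $\ell=2$. By Claim 4, the sets $T_\tau$ cover $V(G)$. Hence at most $\sum|T_\tau|-|G|\le mw$ vertices lie in more than one of them.

Let $W_\tau$ be the set of vertices that lie in $T_\tau$ only. Then $n-8kms\le|W_\tau|\le n+w$, and the sets $W_\tau$ cover all but at most $mw$ vertices.

If $v\in W_\tau$, then Claim 4 applied to $\mathcal E_v$ must return this $\tau$. Also $v\notin T_\rho$ for each neighbour $\rho$ that it provides. Therefore:

$(\ast)$ If $v\in W_\tau$ and $j\ne c(\tau)$, then $v$ has three colour-$j$ neighbours in $U'_\rho$ for some $\Phi_j$-neighbour $\rho$ of $\tau$.

*Second round.* Every edge inside $W_\tau$ has colour $c(\tau)$. Otherwise $(\ast)$ extends such an edge at both ends to a path of length $3$ that contradicts Claim 3.

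For any vertex $x$, consider the pairs $(\tau,j)$, with $j\ne c(\tau)$, such that $x$ has a colour-$j$ neighbour in $W_\tau$. This set is also consistent. If not, there is a colour-$j$ path $vxv'$ with $v\in W_\tau$ and $v'\in W_{\tau'}$, where $\tau,\tau'$ lie on opposite sides of a component of $\Phi_j$. By $(\ast)$, choose colour-$j$ neighbours $u\in U'_\rho\setminus\{x,v'\}$ of $v$ and $u'\in U'_{\rho'}\setminus\{x,v\}$ of $v'$. The labels $\rho,\rho'$ again lie on opposite sides of that component. So $uvxv'u'$ is a path that contradicts Claim 3.

By Claim 4, every vertex $x$ therefore has a label $\tau$ such that all its edges to $W_\tau$ have colour $c(\tau)$. Assign each vertex outside $\bigcup W_\tau$ to such a label. This partitions $V(G)$ into sets $A_\tau\supseteq W_\tau$ such that all edges from $A_\tau$ to $W_\tau$ have colour $c(\tau)$.

Apply Claim 5 with $T=A_\tau$ and a set $U\subseteq W_\tau$ of size $\min(n,|W_\tau|)$. Call the resulting set $X_\tau$, and put $V_\tau=A_\tau\setminus X_\tau$. Since $|A_\tau\setminus U|\le(m+1)w$, these sets form a $(w,D+m+4)$-split. ∎

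## 4. The even case: proof of Proposition 6

We need a bipartite substitute for (A). The next two lemmas adapt the rotation and sparsification arguments of [APS, Sections 4–5], which build on Pósa [P] and on Lee and Sudakov [LS]. Our version needs no minimum degree of order $np$.

For a bipartite graph $F$ with sides $A,B$, let $\psi(F)$ be the largest number of vertices of $A$ on a path, plus $1$ if some cycle covers $A$. A *booster* is a pair in $A\times B$ whose addition increases $\psi$.

**Lemma 9.** *Let $|A|\ge2s$ and $|B|\ge|A|+s$. Suppose that $(A,B)$ is $s$-joined in $F$, each side $(s,2)$-expands into the other, and no cycle covers $A$. Then $F$ has at least $|A|^2/32$ boosters.*

*Proof.* By expansion, every component has at least $s$ vertices on each side. So $F$ is connected.

Take a longest path $P$ and fix one end $u$. Let $S$ be the set of other ends obtainable by Pósa rotations; it lies in one side. Pósa's lemma gives $|\Gamma(S)|<2|S|$, so $|S|>s$. If $S\subseteq A$, then $|B\setminus V(P)|\ge s$, and joinedness extends a rotated path, which is impossible. So every longest path has both ends in $B$, and hence also maximises the number of vertices of $A$. Moreover $2|S|>|A|-s$, so $|S|\ge|A|/4$.

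A rotation changes the path edges at no vertex of $B$ other than the old and new ends. So when a vertex first becomes the end in a sequence of rotations, its neighbour on the path is one of its neighbours on $P$. It follows that at least $|S|/2$ vertices $a$ occur as penultimate vertices of rotated paths.

For each such $a$, adding $ua$ creates a cycle through $V(P)\cap A$. Either this cycle covers $A$, or connectivity gives a path with more vertices of $A$. So $u$ lies in at least $|A|/8$ boosters. Each vertex of $S$ can play the role of $u$, which gives the bound. ∎

In the rest of this section $G=G(N,p)$ is as in Proposition 6. By Chernoff's bound, whp
$$e_G(S,T)=p|S||T|+o(pn^2)\quad\text{uniformly over disjoint }S,T.\tag{3}$$

**Lemma 10.** *Fix $\gamma>0$ and let $1\le s\le n/100$. Whp the following holds for all disjoint $A,B$ with $|A|=n/2$ and $|B|\ge0.9n$. A subgraph $H\subseteq G[A,B]$ contains $C_n$ provided that*

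- *$H$ omits at most $pn^2/300$ edges of $G[A,B]$;*
- *$H$ has at least $\gamma pn^2$ edges between any $s$-subsets of $A$ and $B$;*
- *each side $(s,4)$-expands into the other in $H$.*

*Proof.* Let $\beta>0$ be a small absolute constant. Consider all $(A,B,F)$ as in Lemma 9 with $|A|=n/2$ and $e(F)\le3\beta pn^2$. Each $F$ has at least $n^2/128$ boosters, and none is an edge of $F$. So the probability that some such $F$ lies in $G$ and has fewer than $pn^2/256$ boosters in $G$ is at most
$$3^N\sum_{i\le3\beta pn^2}\binom{n^2}{i}p^i\,e^{-pn^2/1024}=o(1).$$
Assume this does not happen, and that (3) holds.

Given $H$, keep each edge independently with probability $\beta$. By Markov's inequality and a union bound, some outcome has at most $2\beta pn^2$ edges and keeps $(A,B)$ $s$-joined. By Lemma 7, the two sides $(s,4)$-expand into each other in this subgraph once fewer than $s$ exceptional vertices are removed from each.

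By Hall's theorem, the exceptional vertices on each side can be given four private $H$-neighbours each. Add these edges. In the resulting spanning subgraph of $H$, each whole side $(s,2)$-expands into the other.

Now add boosters from $H$ one at a time. At most $n$ additions are possible, so the graph always has at most $3\beta pn^2$ edges. Since $1/256>1/300$, a booster in $H$ is available until some cycle covers $A$. ∎

*Proof of Proposition 6.* Let $D=10(C_0+1)$, let $\alpha$ be a small constant, and put $s=\lceil\alpha n\rceil$ and $\gamma=\alpha^2/2$. Take $w$ from (2). Assume that $G$ is $(w,s)$-joined and satisfies (3), Lemma 10 with $7s$ in place of $s$, and (D) with $\xi\ll\alpha$. Fix a colouring without a monochromatic $C_n$. Below, "expands" means "$(s,D)$-expands".

By (D) and (3), there are disjoint sets $P,Q$ of sizes $n-s$ and $n/2-s$ such that

- the red graph on $P$ is $s$-joined;
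- any $s$-subsets of $P$ and $Q$ span at least $\gamma pn^2$ blue edges;
- at most $\gamma pn^2$ of the $P$–$Q$ edges are red.

Apply Lemma 7 to $(\text{red},P,P)$, $(\text{blue},P,Q)$ and $(\text{blue},Q,P)$, and delete the resulting set from $P\cup Q$. Now $|P|\ge n-3s$ and $|Q|\ge n/2-2s$. The set $P$ red-expands into itself, and $P,Q$ blue-expand into each other. The set $Y=V(G)\setminus(P\cup Q)$ has at most $6s$ vertices.

Neither of the following configurations can occur.

**(Red)** An $n$-set $T\supseteq P$ such that $T\setminus P$ is a union of two sets that red-expand into $T$.

Indeed, the red graph on $T$ would be $4s$-joined, and Lemma 8 would apply with $J=4$.

**(Blue)** Disjoint sets $T\supseteq Q$ and $W\supseteq P$ with $|T|=n/2$, such that $T\setminus Q$ is a union of two sets that blue-expand into $W$, and $W\setminus P$ blue-expands into $T$.

Indeed, $T$ and $W$ would $(7s,4)$-expand into each other in blue, since $D\ge28$. Any $7s$-subsets of $T$ and $W$ contain $s$-subsets of $Q$ and $P$. By (3), only $O(\alpha pn^2)$ of the $T$–$W$ edges are red. So Lemma 10 would apply.

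We use the following *sorting* operation. Let $Y',W$ be disjoint, with $|Y'|\le6s$ and $|W|\ge n/2$. Take a maximal $Y_0\subseteq Y'$ with $|\Gamma_G(Y_0)\cap W|\le2D|Y_0|$. Joinedness forces $|Y_0|<w$. By maximality and Hall's theorem, the vertices of $Y'\setminus Y_0$ can be given $2D$ private neighbours each in $W$. Classifying them by majority colour gives a partition $Y'=Y_0\cup Y_R\cup Y_B$, where $Y_R$ red-expands into $W$ and $Y_B$ blue-expands into $W$.

Sort $Y$ into $P$, and put $A=P\cup Y_R$ and $B=Q\cup Y_B$. Since (Red) and (Blue) do not occur, $|A|\le n-1$ and $|B|\le n/2-1$. As $N\ge R$, it follows that $|A|>n-w$.

Let $A_0\subseteq Y_R$ be maximal with $|\Gamma_{\rm blue}(A_0)\cap Q|\le D|A_0|$. Then $Y_R\setminus A_0$ blue-expands into $Q$.

We claim that $|A_0|<2Dw$. If not, take $D$ disjoint $2w$-subsets of $A_0$. At least $n/3$ vertices of $Q$ have no blue edge to $A_0$. Choose $n-|A|<w$ of them one at a time, each with a new private neighbour in each of the $D$ subsets. This is possible because each subset retains at least $w$ unused vertices, and so rules out fewer than $s$ candidates. The chosen vertices red-expand into $A$, which gives (Red). This proves the claim.

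Finally, sort $Y_0$ into $W=A\setminus A_0$, obtaining $Y_0=X_2\cup Y'_R\cup Y'_B$. Put $V_2=A\cup Y'_R$ and $V_1=B\cup Y'_B$. If $|V_2|\ge n$, an $n$-set between $A$ and $V_2$ gives (Red). If $|V_1|\ge n/2$, an $(n/2)$-set between $B$ and $V_1$ gives (Blue). So $|V_r|\le n_r$ for $r=1,2$. Also
$$|\Gamma_G(X_2)\cap V_2|\le2Dw+|A_0|+|Y'_R|\le(4D+1)w .$$
This is a $(w,4D+1)$-split. ∎

## 5. Proof of Theorem 1(1)

### Notation for both parts

Let $G=G(N,p)$ with $N=R+O(1/p)$. Put
$$h=\frac{\ln(np)}{\lambda},\qquad\delta=\sqrt{h/n}.$$
Since $\lambda=\Theta(p)$, we have $h\to\infty$, $\delta\to0$, $1/p=o(h)$ and $h=o(n\delta)$. Also $\lambda\Delta=\sqrt{2\kappa\sigma}\,\delta$.

A *tuple* $\mathbf X=(X_1,\dots,X_m)$ consists of disjoint vertex sets whose union $X$ has size $O(1/p)$. Put $x_r=\lambda|X_r|$ and $a_r=1-e^{-x_r}$. For $v\notin X$, let $I_r(v)$ indicate that $v$ has a neighbour in $X_r$. For a fixed tuple, these indicators are independent with means $a_r$. Define
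$$Z_r=\sum_{v\notin X}I_{r+1}(v)\cdots I_m(v)\quad(0\le r\le m),\qquad \zeta_r=a_rZ_r-Z_{r-1}\quad(2\le r\le m).$$
Thus $Z_m=N-|X|$, and
$$\zeta:=\sum_{r=2}^m\zeta_r=\sum_{v\notin X}f_{\mathbf X}(v),\qquad\text{where}\quad f_{\mathbf X}=\sum_{r=2}^m(a_r-I_r)I_{r+1}\cdots I_m .$$
The terms of $f_{\mathbf X}$ are centred and orthogonal. So if $x_r=\ln b_r+o(1)$ for all $r\ge2$, then
$$\mathbb Ef_{\mathbf X}^2=\sum_{r=2}^ma_r(1-a_r)a_{r+1}\cdots a_m=\sigma/b_m+o(1).\tag{4}$$

For a constant $c>0$, the number of tuples with $\sum x_r\le c$ is at most $(emN\lambda/c)^{c/\lambda}=e^{(c+o(1))h}$. Bernstein's inequality and a union bound give the following.

**(U)** Let $c,c'\ge0$ be constants. Consider at most $e^{(c+o(1))h}$ sums. Suppose each is a sum of independent, centred, uniformly bounded variables and has variance at most $(c'+o(1))n$. Then whp all the sums have absolute value at most $(\sqrt{2cc'}+o(1))\,n\delta$.

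In particular, whp every tuple satisfies
$$Z_r=b_mn\,a_{r+1}\cdots a_m+O(n\delta),\qquad\zeta_r=O(n\delta).\tag{5}$$

The constant $\ln(m!)$ comes from the following inequality.

**Lemma 11.** *Let $0\le a_1\le\dots\le a_m<1$ satisfy $a_{r+1}\cdots a_m\le r/m$ for $0\le r<m$. Then $-\sum_r\ln(1-a_r)\le\ln(m!)$, with equality only if $a_r=1-1/r$ for all $r$.*

*Proof.* The case $r=0$ gives $a_1=0$. We may assume $a_m>0$; let $r_0\ge2$ be the first index with $a_{r_0}>0$. The function $\varphi(y)=-\ln(1-e^y)$ is increasing and strictly convex on $y<0$. For $r\ge r_0$, put $y_r=\ln a_r$ and $y_r^*=\ln(1-1/r)$. Then
$$\sum_{r\ge r_0}\big(\varphi(y_r^*)-\varphi(y_r)\big)\ge\sum_{r\ge r_0}\varphi'(y_r)(y_r^*-y_r)\ge0 .$$
The last step is Abel summation: the weights $\varphi'(y_r)$ are positive and nondecreasing, and all tail sums of $y_r^*-y_r$ are nonnegative by hypothesis. Since $\varphi(y_r^*)=\ln r$, the bound follows. Equality requires $r_0=2$ and $y_r=y_r^*$ throughout. ∎

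### The upper bound

By monotonicity in $N$, we may take $t=\lceil\kappa/\lambda+(1+\varepsilon)\Delta\rceil$. By Propositions 5 and 6, it suffices to show that whp $G$ has no $(w,K)$-split with $w=O(1/p)$.

Consider such a split and its tuple. In the odd case, order the parts so that $|X_1|\le\dots\le|X_m|$. Since $|X|\ge t$,
$$\sum_rx_r\ge\kappa+(1+\varepsilon)\sqrt{2\kappa\sigma}\,\delta.\tag{6}$$
A vertex counted by $Z_r$ lies either in $V_1\cup\dots\cup V_r$ or in $\Gamma(X_i)\cap V_i$ for some $i>r$. Hence, with $b_0=0$,
$$Z_r\le b_rn+O(1/p)\qquad(0\le r\le m).\tag{7}$$

By (5) and (7), $a_{r+1}\cdots a_m\le b_r/b_m+o(1)$. The $x_r$ are bounded, so in the odd case (6), Lemma 11 and compactness give
$$x_1=o(1),\qquad x_r=\ln b_r+o(1)\quad(r\ge2),\tag{8}$$
uniformly over all splits. In the even case, (8) follows at once from $x_1=0$, $a_2\le1/3+o(1)$ and (6).

By Chernoff's bound and a union bound, for a large constant $C'$, whp every tuple with $\mathbb EZ_0\ge C'h$ has $Z_0\ge\mathbb EZ_0/2$. Our tuple has $Z_0=o(h)$ by (7). So $(N-|X|)a_1\cdots a_m=O(h)$, and (8) gives $x_1=O(\delta^2)$.

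Write $Z_r=(b_r-y_r)n$ for $r\in[m]$. By (5), (7) and (8), we have $y_r=o(1)$ and $y_r\ge-o(\delta)$. Also $y_m=o(\delta)$. For $r\ge 2$, the identity $e^{-x_r}Z_r=Z_r-Z_{r-1}-\zeta_r$ gives
$$x_r=\ln(b_r-y_r)-\ln\big(1-y_r+y_{r-1}-\zeta_r/n\big).$$
Expanding and summing,
$$\sum_{r=2}^mx_r=\kappa+\frac\zeta n+y_m-y_1-\sum_{r=2}^m\frac{y_r}{b_r}+O\Big(\delta^2+\sum_ry_r^2\Big)\le\kappa+\frac\zeta n+o(\delta).$$
The inequality holds because each of $y_1,\dots,y_{m-1}$ has a negative constant coefficient, which absorbs its quadratic error when it is positive.

Finally, apply (U) to all tuples satisfying (8), with $c=\kappa$ and, by (4), $c'=\sigma$. Whp they all have $\zeta\le(\sqrt{2\kappa\sigma}+o(1))n\delta$. This contradicts (6). ∎

## 6. Proof of Theorem 1(2)

We first show that the union bound for $\zeta$ is asymptotically attained.

**Lemma 12.** *Let $t_2,\dots,t_m$ be integers with $\lambda t_r\to\ln b_r$. Whp some tuple with $X_1=\emptyset$ and $|X_r|=t_r$ for $r\ge2$ has $\zeta\ge(\sqrt{2\kappa\sigma}-o(1))n\delta$.*

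*Proof.* Put $T=\sum t_r$ and $M=\lfloor np/\ln(np)\rfloor$. Fix $T$ disjoint blocks of $M$ vertices, of which $t_r$ have type $r$. Let $\Omega$ be the set of tuples obtained by choosing one vertex from each block, with the vertices of type $r$ forming $X_r$. Then $\ln|\Omega|=T\ln M=(\kappa+o(1))h$.

Let $Q$ be the set of vertices outside the blocks. The blocks contain $o(n)$ vertices, so by (U) their contribution to $\zeta$ is whp $o(n\delta)$, uniformly over $\Omega$. It therefore suffices to bound
$$Y=\max_{\mathbf X\in\Omega}\sum_{v\in Q}f_{\mathbf X}(v)$$
from below. The vectors $f(v)=(f_{\mathbf X}(v))_{\mathbf X\in\Omega}$, for $v\in Q$, are independent and have bounded entries. By McDiarmid's inequality, whp $Y=\mathbb EY+o(n\delta)$, since $\sqrt n=o(n\delta)$. It remains to estimate $\mathbb EY$.

*Covariances.* Suppose $\mathbf X,\mathbf X'$ agree in a fraction $\omega$ of all blocks, and in a fraction $\omega_r$ of the blocks of type $r$. We show that, uniformly,
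$$\mathbb Ef_{\mathbf X}f_{\mathbf X'}\le\sigma\omega/b_m+o(1).\tag{9}$$
The pairs $(I_r,I'_r)$ are independent for different $r$. The correlation of $I_r$ and $I'_r$ is
$$\rho_r=\frac{e^{\omega_rx_r}-1}{e^{x_r}-1}\in[0,\omega_r],$$
where the upper bound follows from convexity. The left side of (9) is a polynomial in the $a_r$ and $\rho_r$, so at a cost of $o(1)$ we may set $a_r=1-1/b_r$. For $m=2$ it then equals $\rho_2\sigma/b_2$, which proves (9).

For $m>2$ we have $b_r=r$. Define $f_1=0$ and $f_r=(a_r-I_r)+I_rf_{r-1}$, so that $f_m=f_{\mathbf X}$. Define $f'_r$ in the same way, and put $u_r=r\,\mathbb Ef_rf'_r$. Expanding the product gives
$$u_r=\rho_r(a_r+u_{r-1})+(1-\rho_r)a_ru_{r-1}.\tag{10}$$

Let $\sigma_r=\sum_{i=2}^ra_i$, $\kappa_r=\ln(r!)$ and $\theta_r=\sigma_r/\kappa_r$. For $r\ge3$,
$$a_r\theta_{r-1}\le\theta_r\le\theta_{r-1}.$$
The second inequality holds because $a_i/\ln i$ is decreasing. For the first, $\sigma_r/\sigma_{r-1}\ge(r-1)/(r-2)$ because $a_i$ is increasing, while $\kappa_r/\kappa_{r-1}\le r/(r-2)$ because $(r!)^2\ge r^r$.

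Put $\ell_r=\sum_{i=2}^r\rho_i\ln i\le\kappa_r$. We prove $u_r\le\theta_r\ell_r$ by induction; equality holds for $r=2$. For $r\ge3$, the induction hypothesis gives $a_ru_{r-1}\le\theta_r\ell_{r-1}$, and also
$$a_r+u_{r-1}\le a_r+\theta_r\ell_{r-1}+(\theta_{r-1}-\theta_r)\kappa_{r-1}=\theta_r(\ell_{r-1}+\ln r).$$
Substituting both into (10) completes the induction. Since $\ell_m\le\sum\omega_r\ln r=\kappa\omega+o(1)$, inequality (9) follows.

*Comparison with Gaussians.* We use Lindeberg replacement with a smooth maximum, in the manner of Chatterjee's work on invariance principles and the Sudakov–Fernique inequality [C].

Let $\xi_{uv}$ be independent standard normal variables, independent of $G$, and put
$$g_{\mathbf X}(v)=\sqrt{\frac{\sigma}{b_mT}}\sum_{u\in X}\xi_{uv}.$$
Then $\mathbb Eg_{\mathbf X}g_{\mathbf X'}=\sigma\omega/b_m$. By (4) and (9),
$$\mathbb E(f_{\mathbf X}-f_{\mathbf X'})^2\ge\mathbb E(g_{\mathbf X}-g_{\mathbf X'})^2-o(1).\tag{11}$$
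The Gaussian sum can be maximised block by block. As $M\to\infty$, this gives
$$\mathbb E\max_{\mathbf X}\sum_{v\in Q}g_{\mathbf X}(v)=(1+o(1))\,T\sqrt{\frac{\sigma|Q|}{b_mT}}\sqrt{2\ln M}=(\sqrt{2\kappa\sigma}+o(1))\,n\delta.\tag{12}$$

Fix a large constant $A$ and put $\beta=A\delta$. For a probability measure $\mu$ on $\Omega$, write $\langle\cdot\rangle$ for the $\mu$-average. Taylor's theorem for the bounded vector $f$, and Jensen's inequality for $g$, give
$$\mathbb E\ln\langle e^{\beta f}\rangle=\tfrac{\beta^2}2\,\mathbb E\operatorname{Var}_\mu f+O(\beta^3),$$
$$\mathbb E\ln\langle e^{\beta g}\rangle\le\ln\big\langle\mathbb Ee^{\beta(g-\langle g\rangle)}\big\rangle=\tfrac{\beta^2}2\,\mathbb E\operatorname{Var}_\mu g+O(\beta^4),$$
uniformly in $\mu$. Now $\operatorname{Var}_\mu f$ is half the $(\mu\times\mu)$-average of $(f_{\mathbf X}-f_{\mathbf X'})^2$, and likewise for $g$. So (11) gives
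$$\mathbb E\ln\langle e^{\beta f}\rangle\ge\mathbb E\ln\langle e^{\beta g}\rangle-o(\beta^2).\tag{13}$$

In the expression
$$\Psi=\ln\sum_{\mathbf X\in\Omega}\exp\Big(\beta\sum_{v\in Q}g_{\mathbf X}(v)\Big),$$
replace $g(v)$ by $f(v)$, one vertex at a time. At each step, condition on the other vertices, and apply (13) with $\mu$ proportional to the exponential of their contribution. In total, $\mathbb E\Psi$ decreases by at most $o(n\beta^2)$.

At every stage, $\Psi/\beta$ exceeds the corresponding maximum by between $0$ and $\ln|\Omega|/\beta=O(n\delta/A)$. Hence (12) gives
$$\mathbb EY\ge\big(\sqrt{2\kappa\sigma}-O(1/A)-o(1)\big)n\delta .$$
As $A$ is arbitrary, the lemma follows. ∎

### Constructing the colouring

By monotonicity, let $t$ be the largest integer allowed in Theorem 1(2). We may assume $t\ge1$, since otherwise $N<R$. We claim that it suffices to find a tuple with
$$X_1=\emptyset,\qquad x_r\le\ln b_r+o(1)\ \ (r\ge2),\qquad Z_r\le b_rn-r\ \ (r\in[m]).\tag{14}$$
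Note that the condition on $Z_m$ says that $|X|\ge t$.

By Hall's theorem, sets $V_r$ satisfying (1) exist if the following holds for every $S\subseteq[m]$: at most $\sum_{r\in S}n_r$ vertices outside $X$ have a neighbour in every $X_r$ with $r\notin S$. If $1\notin S$, there are no such vertices. If $S=[r]$, the condition is part of (14). Any other $S$ occurs only in the odd case, and satisfies
$$\prod_{r\notin S}\Big(1-\frac1r\Big)<\prod_{r=|S|+1}^m\Big(1-\frac1r\Big)=\frac{|S|}m .$$
By (U), its condition whp holds for all tuples satisfying (14). This proves the claim.

Fix $\varepsilon'>0$ with $m\varepsilon'<\varepsilon\sqrt{2\kappa\sigma}$. By passing to subsequences, we may assume that $p$ converges.

**Case 1: $p\to0$.** Take $\mathbf X$ from Lemma 12 with $t_r=\lfloor(\ln b_r)/\lambda\rfloor$. By (5), adding or deleting $o(1/p)$ vertices produces a tuple $\mathbf X'$ with $X'_1=\emptyset$ and
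$$|X'_r|=\Big\lfloor\frac{\ln b_r+\zeta_r/n-\varepsilon'\delta}{\lambda}\Big\rfloor\qquad(r\ge2).$$
The $m-1$ numbers inside the floors sum to at least $\kappa/\lambda+(1-\varepsilon)\Delta\ge t+c_k$. Hence $|X'|\ge t$. (For $k=2$ there is only one floor, and $t$ is an integer.)

Consider any two fixed tuples that differ in $o(1/p)$ vertices. Up to an error $O(1/p)$ from the vertices of the tuples themselves, $\zeta_r-\zeta'_r$ is a sum of independent, centred, bounded variables of total variance $o(n)$. There are $e^{O(h)}$ pairs of tuples. So by (U), whp our pair satisfies $\zeta'_r=\zeta_r+o(n\delta)$.

By construction, $e^{-x'_r}\ge(1-\zeta_r/n+\varepsilon'\delta)/b_r$. So if $r\ge2$ and $Z'_r\le b_rn$, then
$$Z'_{r-1}=a'_rZ'_r-\zeta'_r\le b_rn-(n-\zeta_r+\varepsilon'n\delta)-\zeta'_r=b_{r-1}n-(\varepsilon'-o(1))n\delta.\tag{15}$$
Since $n\delta\to\infty$, downward induction from $r=m$ gives (14) for $\mathbf X'$.

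**Case 2: $\lambda\to\lambda_0\in(0,\infty)$.** Now $\Delta\to0$. Passing to a further subsequence, we may assume that $t$ is constant, so $t\le\kappa/\lambda_0-c_k$. For $r\ge2$, let $t_r$ be the largest integer with $\lambda_0t_r<\ln b_r$.

If $\sum t_r\ge t$, then any fixed tuple with these sizes and $X_1=\emptyset$ satisfies (14) whp, by the law of large numbers. This always applies when $k\ge3$, because $\sum t_r\ge\kappa/\lambda_0-(m-1)$. It also applies when $k=2$, unless $\lambda_0t=\kappa$.

In that remaining case, take $\mathbf X$ from Lemma 12 with $t_2=t$. Then
$$x_2=\lambda t\le\kappa+(1-\varepsilon)\sqrt{2\kappa\sigma}\,\delta\le\ln b_2+\zeta_2/n-\varepsilon'\delta .$$
So (15) holds with $\mathbf X'=\mathbf X$, and (14) follows.

In every case, whp $G$ has a partition satisfying (1), so $G\not\to_kC_n$. This completes the proof of Theorem 1. ∎
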